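# Ancilla-free imaginary-time evolution at optimal sampling cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaginary-time evolution is a basic tool for studying ground states and thermal states, but its implementation usually requires extra qubits. Ray et al. avoided these qubits with quasiprobability decompositions. For frustrated Hamiltonians, their sampling overhead is exponential in the product of the imaginary time $\beta$ and the system size $n$. Here we remove that overhead with two algorithms that use only the $n$ system qubits and one copy of the input per run. The first has polynomial overhead for every efficiently simulable Hamiltonian. The second applies to extensive bounded-degree Hamiltonians, frustrated or not, when $n\min(1,\beta)$ exceeds a logarithmic threshold. It is a single postselected circuit whose overhead is arbitrarily close to the diamond-norm lower bound. For $\beta\ge1$ and error $\epsilon$, it uses $n\beta\,(n\beta/\epsilon)^{o(1)}$ gates. It works by compressing the low-energy subspace in place, which frees one qubit for quantum signal processing.

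## 1 Introduction

Simulating many-body systems at low energy is among the main intended uses of quantum computers. Many approaches rest on *imaginary-time evolution* (ITE). Let $H$ be an $n$-qubit Hamiltonian with ground energy $E_0$, and let $E\le E_0$ be known. For $\beta>0$, write

$$M=e^{-\beta(H-E)},\qquad \mathcal T(\rho)=M\rho M,\qquad p=\operatorname{tr}\mathcal T(\rho).$$

Given copies of $\rho$ and an observable with $\|A\|\le1$, the task is to estimate $\langle A\rangle=\operatorname{tr}[A\mathcal T(\rho)]/p$ to accuracy $\xi$. The answer does not depend on $E$.

Quantum signal processing (QSP) implements $M$ with nearly optimal normalization using one ancilla [2–4]. Randomized combinations of real-time evolutions also use one [5, 6]. Recent algorithms for ITE [7] and for control-free ground-state preparation [8] still need extra qubits. Tomographic and variational methods [9, 10] depend on short correlation lengths or on an ansatz. Double-bracket methods [11] need reflections about the input state. The Hadamard-test ancilla can be removed at a constant cost per controlled gate [12], but these costs multiply. Phase tracking [13] avoids control when intermediate return amplitudes are not too small.

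Ray, Swaroop, Cao, Vasmer and Chowdhury [1] gave an ancilla-free algorithm for arbitrary inputs. They Trotterize $H=\sum_lH_l$ and sample a quasiprobability decomposition (QPD) of each factor. If the total QPD cost is $\gamma$, their algorithm takes $O(\gamma^2/(p^2\xi^2))$ runs. As they observe, frustration limits this approach. For $E=E_0$, any such decomposition has

$$\gamma\ge e^{2\beta\Delta},\qquad \Delta=E_0-\sum_l\lambda_{\min}(H_l),$$

and $\Delta\ge n$ already for the antiferromagnetic Heisenberg ring (Appendix D). By contrast, the diamond norm of $\mathcal T$ is 1.

In this work we close that exponential gap without adding a qubit. The table compares the methods for $E=E_0$; the parameter $\eta\in(0,1]$ is free.

| Method | Hamiltonians | Ancillas | Cost $\gamma$ | Runs |
|---|---|---|---|---|
| Ray et al. [1] | local | 0 | $\ge e^{2\beta\Delta}$ | $O(\gamma^2/(p^2\xi^2))$ |
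| QSP [2–4] | efficiently simulable | $\ge1$ | $O(1)$ | $O(1/(p\xi^2))$ |
| Theorem 1 | efficiently simulable | 0 | polynomial | $O(\gamma^2/(p^2\xi^2))$ |
| Theorem 2 | bounded degree, condition (7) | 0 | $e^{2\eta}$ | $O(1/(p\xi^2))$ |

The last run count is optimal in the worst case, even with unlimited ancillas. To our knowledge, these are the first ancilla-free implementations of $\mathcal T$ with polynomial overhead for general frustrated Hamiltonians.

Several ingredients have earlier sources. Controlling an operation through a subspace on which it acts trivially is a standard idea [14]. Extracting a clean qubit from biased ones is algorithmic cooling [15]. Dong, Lin and Tong [16] use anticommuting Pauli strings to reverse an evolution conditionally. Our doubling schedule adapts fragmented ITE [2] and multi-level QSP [17]. What is new is that the reference subspace and the clean qubit can be found inside the system and kept available while $H$ acts on every qubit.

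Section 2 develops the general decomposition. Section 3 gives the optimal algorithm for bounded-degree Hamiltonians, and Section 4 concludes. The appendices contain the remaining proofs and the lower bounds.

## 2 Implementing linear maps without ancillas

### 2.1 Quasiprobability decompositions

An *ancilla-free circuit* consists of one- and two-qubit gates and postselected single-qubit measurements on the $n$ system qubits. It implements $[B](\rho)=B\rho B^\dagger$ for some $\|B\|\le1$. We assume noiseless gates and arbitrary connectivity. Routing with SWAP gates changes neither the qubit count nor the sampling cost.

A QPD is an expression $\Phi=\sum_iq_i[B_i]$ in such circuits. Its cost is $\gamma=\sum_i|q_i|$, which is at least $\|\Phi\|_\diamond$. Costs multiply under composition. We allow complex $q_i$; if $\Phi$ preserves Hermiticity, they can be replaced by their real parts.

As in [1], one draws $i$ with probability $|q_i|/\gamma$ and weights the outcome by $\gamma\operatorname{sgn}q_i$, scoring rejected runs as zero. By Hoeffding's inequality, $O(\gamma^2/(p^2\xi^2))$ runs estimate $\langle A\rangle$ with constant confidence. It suffices that $\|\Phi-\mathcal T\|_\diamond$ is a small multiple of $p\xi$.

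For a Pauli string $P\neq I$, direct expansion gives the identity underlying [12]:

$$PY=\Big(\big[\tfrac{I+P}2\big]-\big[\tfrac{I-P}2\big]+\tfrac1{2i}[e^{i\pi P/4}]-\tfrac1{2i}[e^{-i\pi P/4}]\Big)(Y).\tag{1}$$

Thus $Y\mapsto PY$ costs at most 3. So does $Y\mapsto PYP'=[P'](P'PY)$ for a second Pauli string $P'$.

### 2.2 Procedure for applying a circuit on one side of a state

We now implement $\rho\mapsto U\rho$ for a unitary circuit $U$ with $G\ge1$ gates. The idea is to confine the right-hand side of $\rho$ to a small subspace and act only on its complement.

Set $a=\lceil\log_2(2G+1)\rceil$ and $D=2^a$, and suppose $n\ge2a+1$. Choose disjoint $a$-qubit registers $R,R'$ and one further qubit $c$. Let $S$ swap the two registers. We can write

$$U=V_TSV_{T-1}\cdots SV_0,\qquad T\le2G,\tag{2}$$

where the $V_j$ act trivially on $R$ and contain $O(G)$ gates in total. Indeed, a gate $g$ touching $R$ but not $R'$ equals $S(SgS)S$. For a gate touching both, first conjugate it by the swap of its $R'$ qubit with $c$.

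Let $Q=|0^a\rangle\langle0^a|_R$ and $\bar Q=I-Q$. For $V$ acting trivially on $R$, put $V^\circ=Q+\bar QV$. Write $X^y$ and $X'^y$ for the bit flips by $y\in\{0,1\}^a$ on $R$ and $R'$. On these registers define the unitaries

$$S_\pm|u,v\rangle=\begin{cases}|u,v\rangle&u=0,\\ \pm|u,v\rangle&u\ne0,\ v=0,\\ |v,u\rangle&u\ne0,\ v\ne0.\end{cases}$$

They satisfy $(S_++S_-)/2=Q+\bar QS\bar Q$.

**Algorithm 1 (one-sided multiplication).**

1. Draw $x,y_0,\dots,y_T\in\{0,1\}^a$, signs $s_1,\dots,s_T$, and $k\in\{0,1,2\}$ uniformly and independently.
2. Apply $Y\mapsto X^{y_0}YX^x$ using (1).
3. Apply the unitary $Q+\omega^k\bar Q$, where $\omega=e^{2\pi i/3}$. Multiply the weight by $\omega^{-k}$.
4. Apply $W=V_T^\circ W_T\cdots W_1$, where $W_j=(X'^{y_{j-1}})^\circ S_{s_j}(X'^{y_j})^\circ V_{j-1}^\circ$.
5. Apply $Y\mapsto X^{y_T}YX^x$ using (1).
6. Multiply the weight by $D(1-1/D)^{-(T+1)}$.

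### 2.3 Sampling cost of the algorithm

**Lemma 1 (Algorithm 1 cost).** *If $n\ge2a+1$, Algorithm 1 is an exact QPD of $\rho\mapsto U\rho$ with $\gamma\le72(2G+1)$. Its circuits have $O(G\log^3(2G))$ gates and at most two measurements. If $n\le2a$, there is an exact QPD with $\gamma\le12(2G+1)^2$.*

*Proof.* Averaged over $k$, step 3 is the map $Y\mapsto\bar QYQ$. Every factor of $W$ is the identity on the range of $Q$, so $QW^\dagger=Q$. Steps 2–5 therefore send $\rho$ to

$$\big(X^{y_T}W\bar QX^{y_0}\big)\,\rho\,\big(X^xQX^x\big).$$

This is linear in $W$, so we may average each sign $s_j$ separately. Using $X'^{y}SX'^{y'}=X^{y'}SX^{y}$ and writing $\bar Q_y=X^y\bar QX^y$, the left factor averages to

$$(V_T\bar Q_{y_T})\,S\,(V_{T-1}\bar Q_{y_{T-1}})\cdots S\,(V_0\bar Q_{y_0}).$$

Each $y_j$ now occurs once, and $\mathbb E\,\bar Q_y=(1-1/D)I$. Also $\mathbb E\,X^xQX^x=I/D$. After step 6 the mean is exactly $U\rho$. Since $T+1\le D<2(2G+1)$,

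$$\gamma\le9D(1-1/D)^{-D}\le36D\le72(2G+1).$$

A single-qubit gate with $O(a)$ controls takes $O(a^2)$ gates and no work qubits [18]. This covers step 3, every factor $V^\circ$, and the diagonal gate relating $S_-$ to $S_+$. To implement $S_+$, add the bit $[u\ne0][v\ne0]$ to $c$, apply $S$ controlled on $c$, and repeat both operations. The added bit is invariant under $S$, so this gives $S_+$ and restores $c$, whatever its state. The gate count follows.

If $n\le2a$, expand $U=\sum_Pu_PP$ in Pauli strings, which takes classical time $\mathrm{poly}(G)$. Then $\sum|u_P|\le2^n\le D^2$, and (1) gives the last claim. ∎

### 2.4 Implementing a combination of real-time evolutions

Both of our algorithms use the following Fourier approximation, proved in Appendix A.

**Lemma 2 (Filter).** *Let $0<\eta\le1$, $0<\delta\le1/2$ and $\Lambda\ge0$. Put $\omega_j=\pi j/(\Lambda+2)$. There are coefficients $c_j=c_{-j}\ge0$ with $\sum_jc_j\le1$, vanishing for $|\omega_j|>3\eta^{-1}\log(6/\delta)$, such that*

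$$F(y)=\sum_jc_je^{i\omega_j(y+\eta)}\quad\text{satisfies}\quad|F(y)-e^{-\eta-y}|\le\delta\ \text{ for }0\le y\le\Lambda.$$

**Theorem 1 (Arbitrary Hamiltonians).** *Let $0<\epsilon\le1/2$, and let a bound on $\|H\|$ be known. Suppose that, for $|t|\le3\beta\log(6/\epsilon)$, a unitary $n$-qubit circuit with $G$ gates approximates $e^{itH}$ to operator-norm error $\epsilon$. Then a map within diamond distance $O(\epsilon)$ of $\mathcal T$ has an ancilla-free QPD with*

$$\gamma=O(G)\ \text{ if }n\ge2\lceil\log_2(4G+1)\rceil+1,\qquad\gamma=O(G^2)\ \text{ otherwise}.$$

*Its circuits have $O(G\log^3(2G))$ gates and at most two measurements.*

*Proof.* Apply Lemma 2 with $\eta=1$, $\delta=\epsilon$ and $\Lambda\ge\beta\|H-E\|$. In $eF(\beta(H-E))$, replace each evolution $e^{i\omega_j\beta H}$ by its circuit $U_j$. This gives $\tilde M=\sum_jb_jU_j$ with $\sum|b_j|\le e$ and $\|\tilde M-M\|\le2e\epsilon$. Now

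$$\tilde M\rho\tilde M^\dagger=\sum_{j,l}b_j\bar b_l\,[U_l]\big(U_l^\dagger U_j\rho\big).$$

Apply Lemma 1 to each $U_l^\dagger U_j$. ∎

For a sum of $L$ Pauli strings of total weight $\lambda$, a Suzuki formula of fixed even order $\kappa$ gives $G=O(nL(1+\lambda|t|)^{1+1/\kappa}\epsilon^{-1/\kappa})$ [19]. The overhead is therefore polynomial at every temperature, with no locality assumption.

## 3 Sign-free implementation of imaginary-time evolution

We next remove the negative weights altogether. Consider

$$H=\sum_{l=1}^Lh_lP_l,\qquad|h_l|\le1,\qquad\sum_l|h_l|\ge\nu n,\tag{3}$$

where the $P_l$ are distinct non-identity Pauli strings. Each acts on at most $k$ qubits, and each qubit occurs in at most $d$ of them. We treat $k$, $d$ and $\nu>0$ as constants and take $-L\le E\le E_0$. No geometry or spectral gap is assumed.

A *flag system of size $m$* consists of $m$ disjoint blocks of $O(1)$ qubits and a projector $N_j$ on each block. No term of $H$ may meet two blocks, and the rank of $N_j$ must be half the dimension of its block. With $N=\sum_jN_j$, we require

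$$H-E_0\ge\mu(N-\alpha m)\tag{4}$$

for constants $\mu>0$ and $0\le\alpha<1/2$. In words, raising half of the flags costs energy proportional to $m$.

### 3.1 Warm-up examples: Heisenberg and Ising models

For the ferromagnetic Heisenberg chain studied in [1], $H-E_0=2\sum_u(I-\mathrm{SWAP}_{u,u+1})$. Take non-adjacent blocks of three consecutive sites. Let $N_j$ project onto total spin $1/2$, which has dimension four out of eight. On that subspace the two internal bonds have total energy 2 or 6. Hence $H-E_0\ge2N$.

For a frustrated example, take $H=\sum J_{uv}Z_uZ_v-h\sum X_u$ with $h>0$, and put $J_*=\max_u\sum_v|J_{uv}|$. Choose pairwise non-adjacent sites $f_j$ and set $N_j=(I-X_{f_j})/2$. The operator $H'=H+h\sum_jX_{f_j}$ has a ground state in which every $Z_{f_j}$ is definite. Tilting these spins by an angle $\theta$ towards $|+\rangle$ shows that

$$E_0\le\lambda_{\min}(H')+m\big(J_*(1-\cos\theta)-h\sin\theta\big).$$

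The best angle gives $H'\ge E_0+mw$, where $w=\sqrt{J_*^2+h^2}-J_*$. Since $H=H'-hm+2hN$, condition (4) holds with $\mu=2h$ and $\alpha=(1-w/h)/2$.

### 3.2 Freeing a qubit inside the system

Flags always exist, and finding them requires no knowledge of the ground state.

**Lemma 3 (Existence of flags).** *There is a constant $c_1>0$ such that every Hamiltonian (3) has an efficiently computable flag system of any size $m\le c_1n$, with $\mu=1$ and $\alpha=1/8$.*

Let $m$ be odd. Let $\Pi$ project onto $N<m/2$, and let $H_\Pi$ be $\Pi H\Pi$ restricted to the range of $\Pi$. This range is exactly half of the Hilbert space. Discarding the other half barely affects ITE.

**Lemma 4 (Restriction error).** *For constants $C_2,c_2>0$,*

$$\big\|e^{-\beta(H-E_0)}-e^{-\beta(H_\Pi-E_0)}\Pi\big\|\le C_2(1+\beta)\,e^{-c_2m\min(1,\beta)}.$$

Both lemmas are proved in Appendix B.

A product $U_{\rm loc}$ of block unitaries turns each $N_j$ into $|1\rangle\langle1|$ on one *flag qubit* $f_j$. We work in this basis from now on. Here $H$ is still a bounded-degree Pauli sum, with larger constants, and each term touches at most one flag qubit. Define

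$$\bar X=\prod_jX_{f_j},\qquad\bar Z=2\Pi-I,\qquad\hat O=\Pi O\Pi-\bar X\Pi O\Pi\bar X.\tag{5}$$

Because $\bar XN\bar X=m-N$, the operators $\bar X$ and $\bar Z$ anticommute. For $\psi$ in the range of $\Pi$ and $b\in\{0,1\}$, identify $\bar X^b\psi$ with $|b\rangle\otimes\psi$. Then

$$\bar X=X\otimes I,\qquad\bar Z=Z\otimes I,\qquad\hat H=Z\otimes H_\Pi.\tag{6}$$

Thus $\hat H$ generates the controlled evolution needed for QSP, using only system qubits. Appendix C shows that it can be simulated efficiently.

**Lemma 5 (Circuits for the freed qubit).** *Measuring $\bar Z$, or applying $e^{i\phi\bar X}$ or $e^{i\phi\bar Z}$, takes $O(m^2)$ gates. For fixed even $\kappa$ and $|t|\le\beta$, the unitary $e^{it\hat H}$ can be implemented to error $\epsilon'$ with*

$$O\big((n+m^3)(1+\beta m(n\beta/\epsilon')^{1/\kappa})\big)$$

*gates. None of these circuits uses an ancilla.*

### 3.3 The algorithm and its cost

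We use the following form of QSP [16, 20]. If $f$ is a real even polynomial of degree $2j_*$ with $|f|\le1$ on $[-1,1]$, there are phases $\phi_r$ such that

$$\langle0|\,e^{i\phi_0X}\prod_{r=1}^{2j_*}\big(e^{i\theta Z}e^{i\phi_rX}\big)|0\rangle=f(\cos\theta)\quad\text{for all real }\theta.$$

Fix $\epsilon\in(0,1/2]$ and $\eta\in(0,1]$, and set

$$s=\max\{0,\lceil\log_2(2\beta L)\rceil\},\quad\delta=\frac{\epsilon}{3(s+2)},\quad\Lambda=\log\frac1\delta,\quad\eta'=\frac\eta{s+1}.$$

Let $F$ be the filter of Lemma 2 for $(\eta',\delta,\Lambda)$. With $\theta=\pi(y+\eta')/(2\Lambda+4)$, we have $F(y)=\sum_jc_j\cos(2j\theta)$. This is an admissible polynomial in $\cos\theta$, of degree $O(\Lambda^2/\eta')$.

Split the imaginary time into $\beta_0=2^{-s}\beta$ and $\beta_j=2^{j-1-s}\beta$ for $1\le j\le s$. These sum to $\beta$, and each $\beta_j$ with $j\ge1$ is the sum of its predecessors.

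**Algorithm 2 (sign-free ITE).**

1. Choose the least odd $m$ for which the bound in Lemma 4 is at most $\epsilon/3$. Apply $U_{\rm loc}$.
2. Measure $\bar Z$ and reject unless the outcome is $+1$.
3. For $j=0,\dots,s$, run the QSP sequence for $F$, replacing $X$ by $\bar X$ and $e^{i\theta Z}$ by
$$\exp\Big(\frac{i\pi}{2\Lambda+4}\big(\beta_j\hat H+(\eta'-\beta_jE)\bar Z\big)\Big).$$
After each sequence, measure $\bar Z$ and reject unless the outcome is $+1$.
4. Apply $U_{\rm loc}^\dagger$.

**Theorem 2 (Algorithm 2 cost).** *There is a constant $C=C(k,d,\nu)$ with the following property. If $H$ satisfies (3) and*

$$n\min(1,\beta)\ge C\log\frac{2+\beta}{\epsilon},\tag{7}$$

*then Algorithm 2 is an ancilla-free circuit whose operator $B$ satisfies*

$$\|B-e^{-\eta}e^{-\beta(H-E)}\|\le\epsilon.$$

*It makes $O(\log(2+\beta n))$ measurements. For any fixed even $\kappa$, it uses*

$$\tilde O\Big(\eta^{-1}(1+\beta)(n+\beta^{-3})\big(n\beta/(\eta\epsilon)\big)^{1/\kappa}\Big)$$

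*gates, where $\tilde O$ hides polylogarithmic factors in $n$, $\beta$, $1/\epsilon$ and $1/\eta$.*

*Proof.* We have $m=O(\log((2+\beta)/\epsilon)/\min(1,\beta))$, so (7) ensures $m\le c_1n$. Put $K=H_\Pi-E$. The variational principle gives $0\le K\le2L$. By (6), with exact evolutions, steps 2 and 3 implement $\prod_jF(\beta_jK)\,\Pi$.

We claim that for $0\le x\le2L$,

$$\Big|\prod_{j=0}^sF(\beta_jx)-e^{-\eta-\beta x}\Big|\le(s+2)\delta=\epsilon/3.$$

If $\beta_jx\le\Lambda$ for all $j$, this follows by telescoping, since $|F|\le1$. Otherwise, let $j$ be the first index with $\beta_jx>\Lambda$. Then $j\ge1$, because $\beta_0x\le1\le\Lambda$. The earlier times sum to $\beta_j$, so the product of the earlier factors has modulus at most $e^{-\beta_jx}+j\delta\le(s+1)\delta$. The remaining factors have modulus at most 1, and the target is at most $\delta$. This proves the claim.

By Lemma 4 and $E\le E_0$, replacing $e^{-\beta K}\Pi$ by $M$ costs another $\epsilon/3$.

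The circuit contains $O((s+1)^2\Lambda^2/\eta)=\tilde O(1/\eta)$ evolutions under $\hat H$, each for time at most $\beta$. Implement them by Lemma 5 with total error $\epsilon/3$. The gate bound follows from $\beta m=\tilde O(1+\beta)$ and $m^3=\tilde O(1+\beta^{-3})$. ∎

Consequently, $e^{2\eta}[B]$ is a one-term QPD within diamond distance $2e^{2\eta}\epsilon$ of $\mathcal T$. For $E=E_0$, its cost $e^{2\eta}$ approaches the lower bound $\|\mathcal T\|_\diamond=1$ as $\eta\to0$.

For constant $\eta$ and $\beta\ge1$, the gate count is $n\beta(n\beta/\epsilon)^{o(1)}$. This is the scaling of product formulas for real-time evolution [19]. The circuits in [1] have $O(\beta^2L^3/\epsilon)$ gates.

### 3.4 Estimating expectation values

**Corollary 1.** *Let $0<\xi\le1$, and suppose (3) and (7) hold with $\epsilon\le\xi\sqrt p/24$. Then $O(1/(p\xi^2))$ runs of Algorithm 2 estimate $\langle A\rangle$ to accuracy $\xi$ with constant confidence.*

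*Proof.* Take $\eta=1$. In Hilbert–Schmidt norm, $B\rho^{1/2}$ is within $\epsilon$ of $e^{-1}M\rho^{1/2}$, whose norm is $\sqrt p/e$. The acceptance probability is therefore at least $p/10$. After normalization the two vectors differ by at most $2e\epsilon/\sqrt p$, so the bias in $\langle A\rangle$ is at most $4e\epsilon/\sqrt p\le\xi/2$. Average the outcomes of $O(\xi^{-2})$ accepted runs. ∎

**Unknown ground energy.** It is enough to know some $p_0\le\operatorname{tr}[e^{-2\beta(H-E_0)}\rho]$. Take $\eta=1$ and $\epsilon=\sqrt{p_0}/100$, assuming (7), and increase $E$ from $-L$ in steps of $1/\beta$. At each step, test whether the acceptance probability is at least $p_0/64$ or at most $p_0/256$. Stop at the first positive answer.

At the last grid point not exceeding $E_0$, the acceptance probability is at least $(e^{-2}-0.01)^2p_0>p_0/64$. By Chernoff bounds, the search therefore stops with $E\le E_0$ and $p=\Omega(p_0)$ with high probability. It takes $\tilde O(\beta n/p_0)$ runs.

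**Thermal expectation values.** For $\rho=I/2^n$, the evolved state is the Gibbs state at inverse temperature $2\beta$. Here $p$ is typically exponentially small, so the required precision may violate (7). Theorem 1 still applies. For local Hamiltonians and any fixed even $\kappa$, it needs $\mathrm{poly}(n,\beta)\,(p\xi)^{-2-O(1/\kappa)}$ runs. The factor $e^{4\beta\Delta}$ in the bound of [1] is absent.

## 4 Conclusion

Ancilla-free ITE does not require an exponential sampling overhead. A polynomial overhead suffices for every efficiently simulable Hamiltonian. For bounded-degree Hamiltonians satisfying (7), the system supplies its own control qubit, and the overhead is optimal up to the adjustable factor $e^{2\eta}$.

The dependence on $p$ remains, as it must. The block size guaranteed by Lemma 3 is a very large constant, so practical use will depend on model-specific flags such as those of Section 3.1. We have not analyzed noise or performed simulations. It is open whether constant overhead is possible for arbitrary non-local Hamiltonians.

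## Appendix A: Fourier approximation of the exponential

*Proof of Lemma 2.* Put $\Omega=\Lambda+2$. Extend $\varphi(x)=e^{-|x|}$ periodically from $[-\Omega,\Omega]$. Its Fourier coefficients are

$$\varphi_j=\frac{1-(-1)^je^{-\Omega}}{\Omega(1+\omega_j^2)}>0,\qquad\sum_j\varphi_j=\varphi(0)=1.$$

Let $\ell=\log(6/\delta)$, and let $z$ be a centered Gaussian with standard deviation $\sigma=\eta/(2\sqrt\ell)$. The function $e^{-\sigma^2/2}\,\mathbb E\varphi(x+z)$ has Fourier coefficients $c_j=e^{-\sigma^2(1+\omega_j^2)/2}\varphi_j$. Also $e^{-x}=e^{-\sigma^2/2}\,\mathbb Ee^{-x-z}$.

For $x\in[\eta,\Lambda+\eta]$, the two integrands agree whenever $|z|\le\eta$. By Cauchy–Schwarz, the functions differ by at most

$$\mathbb E\big[(1+e^{-z})\mathbf 1_{|z|>\eta}\big]\le5e^{-\eta^2/(4\sigma^2)}=5\delta/6.$$

Deleting the coefficients with $|\omega_j|>3\ell/\eta$ adds at most $e^{-9\ell/8}\le\delta/6$. Set $x=y+\eta$. ∎

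## Appendix B: Flags and the low-energy subspace

Square brackets containing a condition denote the corresponding spectral projector.

*Proof of Lemma 3.* We first find local operators that are negative at low energy, and then convert them into flags.

**Local energy bounds.** Call a term *strong* if $|h_l|\ge h_*:=\nu/(2d)$. Since $L\le dn$, at least $\nu n/2$ terms are strong. For a strong term $hP$, define:

- $\Gamma$, the union of the supports of all terms meeting the support of $P$;
- $g$, the sum of all terms meeting $\Gamma$;
- $\bar\Gamma$, the union of the supports of the terms in $g$.

At most $b=b(k,d)$ terms meet $\bar\Gamma$. In particular, $g$ is traceless and $\|g\|\le b$.

Consider the channel that replaces the state of $\Gamma$ by $(I-\operatorname{sgn}(h)P)/2^{|\Gamma|}$. Its adjoint annihilates every term meeting $\Gamma$ unless that term restricts to $P$ on $\Gamma$. Such a term meets the support of $P$, so it lies inside $\Gamma$ and equals $P$. The adjoint therefore maps $H$ to $H-g-|h|$.

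Set $q=\lceil64\pi b^2/h_*^2\rceil$. Greedily choose $mq$ strong terms so that no term of $H$ meets two of their sets $\bar\Gamma_i$. Each choice excludes only $O(1)$ others, so this is possible for $m\le c_1n$.

Divide them into $m$ groups of $q$. Block $j$ is the union of the sets $\bar\Gamma_i$ in group $j$, and $W_j$ is the sum of the corresponding $g_i$. Apply the adjoint channels of any collection of groups to $H\ge E_0$. This gives

$$H-E_0\ge\sum_{j\in\mathcal J}(W_j+h_*q)\qquad\text{for every }\mathcal J\subseteq\{1,\dots,m\}.\tag{8}$$

**Localization.** We use a partition of unity, as in the IMS localization method [21]. Let $\vartheta(x)$ equal $0$ for $x\le-h_*q$, equal $\pi/2$ for $x\ge-h_*q/2$, and be linear in between. Define

$$\chi_{j0}=\cos\vartheta(W_j),\qquad\chi_{j1}=\sin\vartheta(W_j),\qquad\chi_{\mathcal J}=\prod_{j\in\mathcal J}\chi_{j1}\prod_{j\notin\mathcal J}\chi_{j0}.$$

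These operators commute, and $\sum_{\mathcal J}\chi_{\mathcal J}^2=I$. By (8),

$$\sum_{\mathcal J}\chi_{\mathcal J}(H-E_0)\chi_{\mathcal J}\ge\sum_j\chi_{j1}^2(W_j+h_*q)\ge\frac{h_*q}2\sum_j[W_j\ge-h_*q/2].\tag{9}$$

The left side is close to $H-E_0$. Terms meeting no block are unchanged. Any other Pauli term $P'$ meets exactly one $\bar\Gamma_i$, say in block $j$. Both $P'$ and $g_i$ commute with $W_j-g_i$. The functions $\cos\vartheta$ and $\sin\vartheta$ have Lipschitz constant $\pi/(h_*q)$, so $\|[P',\chi_{jr}]\|\le2\pi b/(h_*q)$ for $r=0,1$. Therefore

$$\Big\|\sum_{\mathcal J}\chi_{\mathcal J}P'\chi_{\mathcal J}-P'\Big\|=\Big\|\sum_{r=0}^1\chi_{jr}[P',\chi_{jr}]\Big\|\le\frac{4\pi b}{h_*q}.$$

There are at most $mqb$ such terms. Combining this with (9) gives

$$\sum_j[W_j\ge-h_*q/2]\le\frac2{h_*q}(H-E_0)+\frac{8\pi b^2m}{h_*^2q}\le H-E_0+\frac m8.$$

**Rank.** The $g_i$ are traceless and have disjoint supports, so the normalized trace of $W_j^2$ is at most $qb^2$. By Chebyshev's inequality, the fraction of eigenvalues of $W_j$ below $-h_*q/2$ is at most $4b^2/(h_*^2q)<1/2$. Choose $N_j$ to be any half-rank subprojector of $[W_j\ge-h_*q/2]$. All these computations involve matrices of constant size. ∎

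*Proof of Lemma 4.* We use exponential weights in the manner of Combes and Thomas [22]. Related concentration bounds for spin systems appear in [23].

Shift the energy so that $E_0=0$. Each term touches at most one block, so

$$H=H_0+H_++H_+^\dagger,$$

where $H_0$ commutes with $N$, the operator $H_+$ raises $N$ by one, and $\|H_+\|\le Jm$ for a constant $J>0$.

Put $m_0=(m-1)/2$ and $\delta=(1/2-\alpha)/4$. By enlarging $C_2$, we may assume $m\ge1/(2\delta)$, so that $m_0\ge(\alpha+3\delta)m$. Choose $\theta>0$ with $2J(\cosh\theta-1)=\mu\delta$, and define

$$w=e^{\theta(\min(N,m_0)-m_0)},\qquad\Theta=[N\ge m_0].$$

Then $\Theta\le w^2\le I$. The Hermitian part of $wHw^{-1}$ is $H+(\cosh\theta-1)(H_+[N<m_0]+\text{h.c.})$. By (4),

$$\operatorname{Re}(wHw^{-1})\ge\mu\big(N-(\alpha+\delta)m\big)\ge\mu\delta m-\mu m\,[N<(\alpha+2\delta)m].$$

Since $w$ and $N$ commute with $\Pi$, the same inequality holds for $H_\Pi$ on the range of $\Pi$.

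Let $K$ be either $H$ or $H_\Pi$, and let $\psi$ be a unit vector in its domain. Put $u(t)=\|we^{-tK}\psi\|^2$. We have $\|e^{-tK}\psi\|\le1$, and $w\le e^{-\theta\delta m}$ wherever $N<(\alpha+2\delta)m$. Hence

$$u'(t)\le-2\mu\delta m\,u(t)+2\mu m\,e^{-2\theta\delta m}.$$

Integrating from $u(0)\le1$ yields

$$\|\Theta e^{-tK}\|\le\zeta(t):=e^{-\mu\delta mt}+\delta^{-1/2}e^{-\theta\delta m}.\tag{10}$$

Duhamel's formula gives

$$e^{-\beta H}\Pi-e^{-\beta H_\Pi}\Pi=-\int_0^\beta e^{-(\beta-t)H}(I-\Pi)H\Pi\,e^{-tH_\Pi}\Pi\,dt.$$

The operator $(I-\Pi)H\Pi=H_+[N=m_0]$ is unchanged by multiplying by $\Theta$ on either side. One of $t$ and $\beta-t$ is at least $\beta/2$, so (10) bounds the integral by $\beta Jm\,\zeta(\beta/2)$. Also $\|e^{-\beta H}(I-\Pi)\|\le\zeta(\beta)$.

The total error is at most $(1+\beta Jm)\zeta(\beta/2)$. Finally, use $\beta m\le(1+\beta)\,m\min(1,\beta)$ and absorb the factor $m\min(1,\beta)$ into the exponential. ∎

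## Appendix C: Circuits and Trotter error

We use a result of Maslov et al. [24]. For any symmetric Boolean function $f$ of at most $m$ bits, a circuit of $O(m^2)$ gates implements

$$|x,b\rangle\mapsto e^{i\varphi(x,b)}|x,b\oplus f(x)\rangle$$

without further qubits. Conjugating the target's $Z$ by this circuit gives $(-1)^fZ$, since the phases cancel.

*Proof of Lemma 5.* Apply a CNOT from $f_1$ to every other flag, producing the bits $y_j=x_j\oplus x_1$. The majority of $x$ equals $x_1\oplus[|y|>m/2]$. Adding the second summand to $f_1$ therefore gives a circuit $U_{\rm dec}$ on the flags with

$$U_{\rm dec}^\dagger Z_{f_1}U_{\rm dec}=\bar Z.$$

This implements measurements and rotations of $\bar Z$ with $O(m^2)$ gates. The operator $\bar X$ is a Pauli string on $m$ qubits.

**Individual terms.** Call a Pauli term *near* if it touches a flag, and *far* otherwise. There are $O(m)$ near terms. For a term touching $f_j$, put $N'=N-N_j$. With $m_0=(m-1)/2$, definition (5) gives:

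| Action of $P$ on the flags | $\hat P$ |
|---|---|
| none | $\bar ZP$ |
| $Z_{f_j}$ | $P$ |
| $X_{f_j}$ | $([N'<m_0]-[N'>m_0])P$ |
| $Y_{f_j}$ | $([N'<m_0]+[N'>m_0])P$ |

For the last two rows, use $\Pi P\Pi=[N'<m_0]P$ and $\bar XN'\bar X=m-1-N'$.

Each of those two rows is the average of two commuting operators $(-1)^fP$, where $f$ is a symmetric function of the other flags. A local Clifford circuit maps $P$ to a single-qubit $Z$. By [24], each near term can thus be exponentiated exactly with $O(m^2)$ gates.

For a far term, $\hat P=U_{\rm dec}^\dagger Z_{f_1}PU_{\rm dec}$. List the far terms consecutively, so that one conjugation serves all of them. A step of a fixed-order Suzuki formula for $\hat H$ then takes $O(n+m^3)$ gates.

**Number of steps.** An order-$\kappa$ formula with $r$ steps has error $O(\tilde\alpha|t|^{\kappa+1}/r^\kappa)$, where $\tilde\alpha$ is the sum of the norms of all nested commutators of $\kappa+1$ summands [19].

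If $P$ is far and $P'$ has disjoint support, then $[\hat P,\hat P']=0$. Indeed, $P$ commutes with $\Pi$, $\bar X$ and $P'$, while $\bar Z$ commutes with $\hat P'$. In the graph joining non-commuting summands, far terms therefore have degree $O(1)$ and near terms have degree $O(m)$.

A nested commutator vanishes unless its terms form a connected set. There are $O(n)$ connected tuples of far terms and $O(m^{\kappa+1})$ connected tuples containing a near term. So $\tilde\alpha=O(n+m^{\kappa+1})=O(nm^\kappa)$. Hence $r=O(1+\beta m(n\beta/\epsilon')^{1/\kappa})$ suffices. ∎

## Appendix D: Optimal sampling cost

The following elementary bounds justify the comparisons above. The first builds on the diamond-norm calculation in Appendix C of [1].

**Proposition 1.**

1. *For $E=E_0$, decomposing each Trotter factor separately costs $\gamma\ge e^{2\beta\Delta}$, for any basis of quantum operations and any Trotter number.*
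2. *Let $E=E_0$, $0<p\le1/2$ and $\xi\le1/8$. Suppose $H$ has a degenerate ground space and an eigenvalue $E_*$ with $e^{-2\beta(E_*-E_0)}\le p$. For some $A$, estimating $\langle A\rangle$ to accuracy $\xi$ on inputs with $\operatorname{tr}\mathcal T(\rho)\in[p,2p]$ requires $\Omega(1/(p\xi^2))$ copies.*
3. *In the setting of Section 3, if an ancilla-free circuit satisfies $\|B-e^{-\eta}M\|\le\epsilon<1-e^{-\eta}$, then $2\beta L\ge\log(1/\epsilon)-\eta$.*

*Proof.* (1) The map $[e^{-\beta H_l/r}]$ has diamond norm $e^{-2\beta\lambda_{\min}(H_l)/r}$. Multiply these bounds over all factors and include the scalar $e^{2\beta E_0}$.

(2) Let $\rho_\pm$ give weights $p(1/2\pm2\xi)$ and $p(1/2\mp2\xi)$ to two orthogonal ground states, and weight $1-p$ to an eigenstate of energy $E_*$. Let $A$ be the difference of the two ground-state projectors. The resulting values of $\langle A\rangle$ have opposite signs and magnitude at least $2\xi$. The root fidelity of $\rho_+$ and $\rho_-$ is $1-p+p\sqrt{1-16\xi^2}\ge1-16p\xi^2$. Fidelity is multiplicative over copies, so distinguishing them requires $\Omega(1/(p\xi^2))$ copies.

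(3) Without a measurement, $B$ is unitary and its distance from $e^{-\eta}M$ is at least $1-e^{-\eta}$. With a measurement, $B$ has a kernel. Its distance is then at least the least singular value of $e^{-\eta}M$, which is at least $e^{-\eta-2\beta L}$. ∎

For the Heisenberg ring with bonds $H_l=XX+YY+ZZ$, each bond has least eigenvalue $-3$. Two adjacent bonds together have least eigenvalue $-4$. Hence $E_0\ge-2n$ and $\Delta\ge n$.

Part 3 shows that the requirement $\beta n=\Omega(\log(1/\epsilon))$ in Theorem 2 is necessary for a single postselected circuit. Below that threshold, Theorem 1 applies.
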